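# Revealing POMDPs without beliefs: a short proof for parity objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Chatterjee, Lurie and Saona proved three results about revealing POMDPs with parity objectives: optimal policies exist, the value can be approximated in exponential time, and limit-sure winning is EXPTIME-complete. We give a short proof that never uses a posterior distribution. The main observation is that a discount-optimal policy can always move from an announced state of intermediate value to an announced state of strictly larger value. This gives a tail bound independent of the discount factor, and one limit then yields both an optimal policy and an exponential horizon. All upper bounds are proved from scratch, including the almost-sure algorithm that the original proof imports.

## 1. The theorem

A POMDP has finite sets $S,A,Z$ of states, actions and signals, rational transition probabilities $\delta(s',z\mid s,a)$, and a rational initial distribution $b$. The state $S_0$ has law $b$. At time $t$ the controller chooses $A_t$, and $(S_{t+1},Z_{t+1})$ is drawn from $\delta(\cdot\mid S_t,A_t)$.

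The controller sees only the *history* $A_0Z_1\cdots A_{t-1}Z_t$. A *policy* $\sigma$ maps histories to distributions on $A$, and is *pure* if it is deterministic. We write $\mathbb P_b^\sigma$ for the law of the play, and $\mathbb P_s^\sigma$ when the play starts in state $s$.

Call $s'$ a *successor* of $(s,a)$ if $\delta(s',z\mid s,a)>0$ for some $z$. As in [1], the POMDP is *revealing* if $S\subseteq Z$ and the following hold.

- A signal $s\in S$ is emitted only when the new state is $s$. We then say that $s$ is *announced*.
- Every successor $s'$ of $(s,a)$ satisfies $\delta(s',s'\mid s,a)>0$.

Let $n=|S|$, and let $p$ be the least positive transition probability. Thus, at each step, each successor is announced with probability at least $p$.

Each state has a nonnegative integer priority. A nonempty set of states is *accepting* if its least priority is even. A play *wins* if the set $\mathrm{Inf}$ of states visited infinitely often is accepting. The value is $\mathrm{val}=\sup_\sigma\mathbb P_b^\sigma(\text{win})$. Let $L$ be the binary length of the input, including the error $\varepsilon$ when one is given.

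**Theorem.** For revealing POMDPs with parity objectives:

**(a)** A pure optimal policy exists. Hence limit-sure winning ($\mathrm{val}=1$) coincides with almost-sure winning.

**(b)** Given a rational $\varepsilon\in(0,1)$, a number in $[\mathrm{val}-\varepsilon,\mathrm{val}]$ can be computed in time
$$\mathrm{poly}(L)\,(2/p)^{O(n^2)}\,\varepsilon^{-O(n)}\le 2^{\mathrm{poly}(L)}.$$

**(c)** Deciding whether $\mathrm{val}=1$ is EXPTIME-complete.

## 2. Previous work and what is new

In general POMDPs, no algorithm approximates even the reachability value [4]. Belly, Fijalkow, Gimbert, Horn, Pérez and Vandenhove [2] proved that almost-sure parity is EXPTIME-complete for revealing POMDPs, which they call strongly revealing. The theorem above is due to Asadi, Chatterjee, Lurie and Saona [1, Theorems 3 and 4, Corollary 5]. To our knowledge theirs is the only earlier proof. Later work on long-run averages [3] uses their algorithm as a subroutine.

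Our contribution is the proof. Like [1], we reduce parity to reaching a known winning state, bound the horizon, and discretize. Each step now takes one short lemma.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Reduction from parity | The end-component theorem for an auxiliary MDP, two lemmas transferring it to the POMDP, and the almost-sure algorithm of [2] | Strong connectivity of explicit graphs on subsets of $S$ |
| Optimal policy and horizon | The Bellman equation on beliefs, value-preserving actions, a martingale, and a layering argument by contradiction | One inequality for discounted values, then a limit |
| Computation | A grid of beliefs, support-preserving projections, a Lipschitz estimate, and projected Bayesian updates | Rounding a linear recurrence |

We use no lemma of [1]. From [2] we use only that almost-sure parity in revealing POMDPs is EXPTIME-hard, as [1] does for its lower bound.

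The proof gives slightly more than the original. The horizon drops from $O(n|A|^np^{-n-2}\log(2/\varepsilon))$ to $O(np^{-n}\log(2/\varepsilon))$. The argument also applies unchanged to Muller objectives.

Several ingredients are borrowed. Letting the discount factor tend to $1$ goes back to Blackwell [5], and following increasing discounted values is a familiar argument in finite MDPs. Our good sets adapt end components [6], and the idea of switching between safe policies at announcements appears in [1]. The recurrence in Lemma 3 is that of Smallwood and Sondik [7], summed one signal at a time as in [8]. Rounding partial sums is a standard approximation device; see [9] for its use in constrained MDPs.

## 3. Standard facts

**(F1) Mixtures.** Drawing an action for every history in advance, independently, presents any policy as a mixture of pure policies. So suprema of probabilities may be taken over pure policies. Likewise, an event that is almost sure under every pure policy is almost sure under every policy.

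**(F2) Compactness.** Pure policies form the compact metrizable space $A^{(A\times Z)^*}$. The probability of an event that depends on finitely many steps is a continuous function on this space.

**(F3) Continuations.** Let $\mathcal F_t$ be the whole past up to $S_t$, hidden states included. Given $\mathcal F_t$, with history $h$, the future has law $\mathbb P_{S_t}^{\sigma_h}$, where $\sigma_h(h')=\sigma(hh')$.

**(F4) Repeated trials.** Let $E_0,E_1,\dots$ be events and let $c>0$. Almost surely, if $\mathbb P(\bigcup_{j\ge t}E_j\mid\mathcal F_t)\ge c$ for infinitely many $t$, then infinitely many $E_j$ occur.

To see (F4), recall Lévy's zero–one law [10, §14.2]: for every event $E$ of the play, $\mathbb P(E\mid\mathcal F_t)\to\mathbf 1_E$ almost surely. Apply it to $E=\bigcup_{j\ge m}E_j$ for each $m$. The hypothesis rules out the limit $0$.

## 4. From parity to announcements

Let $C\subseteq S$. A policy is *$C$-safe* from an initial state or distribution if almost surely $S_t\in C$ for all $t\ge0$. A pair $(s,a)$ is *$C$-safe* if some pure policy with first action $a$ is $C$-safe from $s$. Fix one such policy and call it the *witness* of the pair.

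Let $\Gamma_C$ be the graph on $C$ with an edge $s\to s'$ whenever $s'$ is a successor of a $C$-safe pair $(s,a)$. Paths always have at least one edge. Call $C$ *good* if it is accepting and $\Gamma_C$ has a path from every vertex to every vertex. Let $G$ be the union of the good sets.

**The explorer.** Suppose that $D\subseteq C$ and that $\Gamma_C$ has a path to $D$ from every vertex. The *explorer of $C$* is the following policy, started from a known state of $C$. At the start and after each announcement it knows the current state $s$. It picks a $C$-safe pair $(s,a)$ uniformly at random and follows its witness until the next announcement.

The explorer stays in $C$ because the witnesses do. Given any past, with probability at least $p(p/|A|)^n$ the next signal is an announcement and the following signals announce a shortest path from that state to $D$. By (F4),
$$\text{almost surely, the explorer stays in } C \text{ and announces states of } D \text{ infinitely often.}\tag{1}$$

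**Lemma 1.**

(i) From every state of $G$, some policy wins almost surely.

(ii) Under every policy, almost every winning play announces states of $G$ infinitely often.

(iii) In time $2^{O(n)}\mathrm{poly}(L)$ one can compute all the graphs $\Gamma_C$, the set $G$, and the sets $C$ that admit a pure $C$-safe policy from $b$.

*Proof.* (i) Let $C$ be good. Applying (1) to each singleton $D\subseteq C$ shows that the explorer achieves $\mathrm{Inf}=C$ almost surely.

(ii) By (F1), we may assume the policy is pure. Suppose $(s,a)$ is not $C$-safe. On the compact set of pure policies with first action $a$, the probability of staying in $C$ forever from $s$ is an infimum of continuous functions. It therefore attains its maximum, which is $1-c$ for some $c>0$.

By (F3), each occurrence of $(s,a)$ gives conditional probability at least $c$ of being outside $C$ then or later. By (F4), almost surely, if $(s,a)$ occurs infinitely often then $\mathrm{Inf}\ne C$. There are finitely many triples $(C,s,a)$. So almost surely every pair that occurs infinitely often is $\mathrm{Inf}$-safe. By (F4) again, every successor of such a pair is almost surely announced infinitely often.

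From some time on, the play uses only pairs that occur infinitely often. It is then a walk in $\Gamma_{\mathrm{Inf}}$ that visits and announces every vertex infinitely often. If the play wins, $\mathrm{Inf}$ is therefore good.

(iii) This is the usual subset construction. For $B\subseteq S$ put
$$B\cdot az=\{s':\delta(s',z\mid s,a)>0\text{ for some }s\in B\}.$$
Starting from the initial support, these updates give exactly the possible states after each history. So a pure policy is $C$-safe exactly when it keeps this set inside $C$ for every sequence of signals.

Start with the family of all subsets of $C$. Repeatedly delete a set $B$ if for every $a$ some $B\cdot az$ is outside the family. By induction, no policy is safe from a deleted set. From a surviving set, the controller can stay among the survivors forever.

Thus $(s,a)$ is $C$-safe exactly when $s\in C$ and every $\{s\}\cdot az$ survives. A pure $C$-safe policy from $b$ exists exactly when $\operatorname{supp}b$ survives. Do this for all $2^n$ sets $C$, and test each for goodness by graph search. ∎

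## 5. Discount-optimal policies climb

Let $\tau=\inf\{t\ge1:Z_t\in G\}$ and $R=\sup_\sigma\mathbb P_b^\sigma(\tau<\infty)$.

**Lemma 2.** Some pure policy $\sigma^*$ satisfies
$$\mathbb P_b^{\sigma^*}(\tau\le kn)\ge R-(1-p^n)^k\qquad\text{for all }k\ge1.$$

*Proof.* All policies in this proof are pure. Fix $\lambda\in(0,1)$ and set $\lambda^\infty=0$. The expectation of $\lambda^\tau$ is a uniform limit of finite-horizon expectations, so by (F2) it has a maximizer from every initial distribution. Let $\sigma=\sigma^\lambda$ be a maximizer from $b$. Define
$$u(s)=1\quad(s\in G),\qquad u(s)=\max_\pi\mathbb E_s^\pi[\lambda^\tau]\quad(s\notin G).$$

Consider a history $h$ of length $t$ and positive probability, on which $\tau>t$, that ends by announcing $s$. The continuation $\sigma_h$ attains $u(s)$, since otherwise replacing it would improve $\sigma$. Put $a=\sigma(h)$. Conditioning on the next state and signal, (F3) gives
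$$u(s)=\mathbb E_s^{\sigma_h}[\lambda^\tau]\le\lambda\sum_{s',z}\delta(s',z\mid s,a)\,u(s').\tag{2}$$
Since $\lambda<1$, **if $u(s)>0$ then some successor $s'$ of $(s,a)$ has $u(s')>u(s)$.** This successor is announced next with probability at least $p$.

Let $\theta$ be the minimum of $\tau$ and the first time a state with $u=0$ is announced. Given any past before $\theta$, the next signal is an announcement with probability at least $p$. From then until $\theta$, each announcement is followed by one of strictly larger $u$ with probability at least $p$. There are only $n$ states, so $u$ can increase at most $n-1$ times in a row. Hence $\theta$ occurs within $n$ steps with conditional probability at least $p^n$.

Once a state with $u=0$ is announced, almost surely no state of $G$ is announced later. So $\tau$ is almost surely either $\theta$ or $\infty$, and
$$\mathbb P_b^{\sigma^\lambda}(kn<\tau<\infty)\le\mathbb P_b^{\sigma^\lambda}(\theta>kn)\le(1-p^n)^k.$$
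Therefore every policy $\pi$ satisfies
$$\mathbb E_b^\pi[\lambda^\tau]\le\mathbb E_b^{\sigma^\lambda}[\lambda^\tau]\le\mathbb P_b^{\sigma^\lambda}(\tau\le kn)+(1-p^n)^k.$$

By (F2), we can let $\lambda\uparrow1$ along a sequence on which $\sigma^\lambda$ converges to some $\sigma^*$. The left side tends to $\mathbb P_b^\pi(\tau<\infty)$. The right side tends to $\mathbb P_b^{\sigma^*}(\tau\le kn)+(1-p^n)^k$. Take the supremum over $\pi$. ∎

## 6. Rounding a linear recurrence

Let $R_T=\max_\sigma\mathbb P_b^\sigma(\tau\le T)$.

**Lemma 3.** For integers $T,N\ge1$, a number in $[R_T-T/(pN),\,R_T]$ can be computed in time $T\,(N+1)^{O(n)}\,\mathrm{poly}(L)$.

*Proof.* Define matrices $M_{az}(s,s')=\delta(s',z\mid s,a)$. For a pure policy $\sigma$ with first action $a$, let $\alpha_t^\sigma$ be the vector $(\mathbb P_s^\sigma(\tau\le t))_{s\in S}$. Then $\alpha_0^\sigma=0$, and (F3) gives
$$\alpha_{t+1}^\sigma=\sum_{z\in G}M_{az}\mathbf 1+\sum_{z\notin G}M_{az}\,\alpha_t^{\sigma_{az}}.\tag{3}$$
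Let $\lfloor\cdot\rfloor$ round each coordinate down to a multiple of $1/N$. Define $\beta_t^\sigma$ by the same recurrence, with $\lfloor\cdot\rfloor$ applied to each summand.

The matrices are nonnegative and $\sum_zM_{az}$ is stochastic, so a step does not enlarge the maximum earlier error. In each coordinate at most $1/p$ summands are nonzero, so rounding adds an error of at most $1/(pN)$. Thus, coordinatewise,
$$0\le\alpha_t^\sigma-\beta_t^\sigma\le t/(pN).$$
It suffices to compute the sets $V_t=\{\beta_t^\sigma:\sigma\text{ pure}\}$ and output $\max_{\beta\in V_T}b\cdot\beta$.

The first action and the continuations $\sigma_{az}$ can be chosen independently. Hence $V_0=\{0\}$ and
$$V_{t+1}=\bigcup_{a\in A}\Big(\sum_{z\in G}\{\lfloor M_{az}\mathbf 1\rfloor\}+\sum_{z\notin G}\{\lfloor M_{az}\beta\rfloor:\beta\in V_t\}\Big),$$
where $U+U'=\{x+x':x\in U,\ x'\in U'\}$. Add the sets one at a time, discarding duplicates. Every partial sum lies in $\{0,1/N,\dots,1\}^S$, so each addition examines at most $(N+1)^{2n}$ pairs. There are at most $T|A||Z|$ additions. ∎

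## 7. Proof of the theorem

**(a)** Lemma 1(ii) gives $\mathrm{val}\le R$. Letting $k\to\infty$ in Lemma 2 gives $\mathbb P_b^{\sigma^*}(\tau<\infty)=R$. Follow $\sigma^*$ until time $\tau$, and then switch to the policy of Lemma 1(i) for the announced state. Winning does not depend on a finite prefix, so this policy wins with probability at least $R$.

Hence $\mathrm{val}=R$ and the policy is optimal. By (F1) it is a mixture of pure policies. None of them exceeds the value, so one of them attains it.

**(b)** Compute $G$ by Lemma 1(iii), and put
$$k=\lceil p^{-n}\rceil\,\lceil\log_2(2/\varepsilon)\rceil,\qquad T=kn,\qquad N=\lceil 2T/(p\varepsilon)\rceil.$$
Then $(1-p^n)^k\le e^{-kp^n}\le\varepsilon/2$, so Lemma 2 gives $\mathrm{val}-\varepsilon/2\le R_T\le\mathrm{val}$. Lemma 3 approximates $R_T$ from below to within $\varepsilon/2$, in the stated time. This time is $2^{\mathrm{poly}(L)}$ because $n\le L$ and $1/p,\,1/\varepsilon\le2^L$.

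**(c)** Hardness follows from (a) and the hardness of almost-sure parity [2]. Membership follows from Lemma 1(iii) and the following criterion.

> $\mathrm{val}=1$ if and only if, for some $C\subseteq S$, there is a pure $C$-safe policy from $b$ and $\Gamma_C$ has a path to $G\cap C$ from every vertex.

Given such a $C$, follow the safe policy until the first announcement, which occurs almost surely. Then run the explorer of $C$. By (1), $\tau<\infty$ almost surely, so $\mathrm{val}=R=1$.

Conversely, suppose $\mathrm{val}=1$. By (a), some pure $\sigma$ wins almost surely. Let $C$ be the set of states it visits with positive probability, so that $\sigma$ is $C$-safe from $b$. Every pair used with positive probability is $C$-safe, as a continuation of $\sigma$ shows. For $s\in C$, take a finite play of positive probability ending in $s$. By Lemma 1(ii), it has a proper extension of positive probability ending in $G$. The added steps form a path in $\Gamma_C$ from $s$ to $G\cap C$. ∎

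## 8. Other objectives

The theorem is now proved. The same lemmas cover Muller objectives and the two auxiliary objectives treated in [1].

**Muller objectives.** We never used the definition of an accepting set. So (a) holds for any family of accepting sets. Both EXPTIME upper bounds hold whenever membership in the family can be tested in exponential time.

**Reachability** [1, Corollary 2]. Make each target state loop and announce itself. Give targets priority $0$ and all other states priority $1$. The POMDP stays revealing, and each policy now wins with its original probability of reaching a target.

**Belief-reachability** [1, Theorem 1]. Let $B_0$ be the initial support and $B_{t+1}=B_t\cdot A_tZ_{t+1}$. Given $X\subseteq S$, this objective asks that some $B_t$ be a singleton $\{x\}$ with $x\in X$. If $B_0$ is such a singleton, the value is $1$. Otherwise put $G=X$, and let $\tau$ be the first $t\ge1$ at which $B_t$ is such a singleton.

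Lemma 2 keeps its proof, since announcing $s$ resets $B_t$ to $\{s\}$. Only (2) needs a further check. If $\tau=1$, then $u(S_1)=1$. Otherwise, replacing $B_1$ by $\{S_1\}$ only shrinks the later sets, which still contain the true state, so it cannot delay $\tau$.

In Lemma 3, keep one set $V_t(B)$ for each starting set $B\subseteq S$. The summand for $z$ uses $\mathbf 1$ if $B\cdot az$ is a singleton contained in $X$, and ranges over $V_t(B\cdot az)$ otherwise. Read the answer from $V_T(\operatorname{supp}b)$. The error bound is unchanged, and the running time grows by a factor $2^n$.
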